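\documentclass[12pt,a4paper]{iopart}
\usepackage{iopams}

\begin{document}

\title{When light fields can be integrated out in SUGRA theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a set of light multiplets $H$ can be removed from a classical ${\cal N}=1$ supergravity in which they mix with the other fields with strength $\epsilon$. For a nearly factorizable K\"ahler invariant function, freezing $H$ is known to leave a two-derivative supergravity with an error ${\cal O}(\epsilon^2)$.
\\
We show that the superspace F-flatness conditions are necessary as well as sufficient, at every order and without assuming factorization. If they hold up to ${\cal O}(\epsilon^n)$ after a holomorphic change of variables, a two-derivative supergravity has error ${\cal O}(\epsilon^{2n})$. If they do not, no local description has error ${\cal O}(\epsilon^{2n-1})$, whatever its number of derivatives and whether or not it is supersymmetric. Higher-derivative operators therefore never improve on the order reached by the best two-derivative supergravity.
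\\
The proof needs neither a vacuum nor an assumption on the masses. It extends to a Higgsed hidden gauge group, Abelian or not, for which D-flatness and two conditions on the gauge kinetic function complete the criterion. In type IIB flux compactifications with the leading $\alpha'$ and loop corrections, the smallest attainable error is of order ${\cal V}^{-2}$, with ${\cal V}$ the internal volume.
\end{abstract}

\section{Introduction}

Models in supergravity (SUGRA) usually retain a few of the many multiplets present in a string compactification. The others are fixed at supersymmetric values, and what remains is treated as an ordinary two-derivative SUGRA. It has long been recognized that this step needs justification \cite{deAlwis}. For heavy multiplets it was supplied by Gallego and Serone \cite{GS} and by Brizi, G\'omez-Reino and Scrucca \cite{BGS}. The corrections are then local operators suppressed by the large mass, and including more of them improves the approximation.

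For light multiplets one has to rely on the form of the couplings. Let $H^i$ be the fields to be removed, $L^\alpha$ those to be kept, and $G=K+\ln|W|^2$. Bin\'etruy et al.\ pointed out the role of a separable $G$ \cite{BDKV}. Ach\'ucarro, Hardeman and Sousa showed that an exact supersymmetric truncation at constant $H$ requires $G_i=0$ for all values of $L$, and gave a larger class of solutions \cite{AHS1,AHS2}. Such truncations select totally geodesic submanifolds; see \cite{ADF,SO}. Gallego studied the approximate case
\begin{equation}\label{fact}
G=G_H(H,\bar H)+G_L(L,\bar L)+\epsilon\,G_{mix}(H,\bar H,L,\bar L)\,,
\end{equation}
first in components \cite{G11} and then in superspace \cite{G13}. He found that the F-flatness conditions, together with D-flatness for hidden vectors, give a two-derivative SUGRA up to ${\cal O}(\epsilon^2)$.

The condition in \cite{G13} is a sufficient one at the first nontrivial order, and that paper leaves open the nature of the higher-order operators. The necessity argument of \cite{AHS1} assumes from the start that $H$ is constant and that the reduced theory is a SUGRA. Experience with heavy fields suggests that one could do better by letting $H$ depend on derivatives of $L$, by adding higher-derivative terms, or by giving up supersymmetry (SUSY) in the reduced theory.

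We show that none of these helps. The attainable accuracy is decided by whether there are holomorphic functions $h^i(L)$ and $Y^\alpha_i(L)$, both ${\cal O}(\epsilon)$, such that
\begin{equation}\label{flat}
\big(G_i+Y_i^\alpha G_\alpha\big)\Big|_{H=h(L)}={\cal O}(\epsilon^n)\,.
\end{equation}
If there are, the two-derivative SUGRA obtained by setting $H=h(L)$ in $G$ has error ${\cal O}(\epsilon^{2n})$. This direction is the usual doubling of accuracy in a variational problem, and it gives the result of \cite{G13} for $n=1$. Our main result is the converse: any local description with error ${\cal O}(\epsilon^{2n-1})$ implies (\ref{flat}). Holomorphy, SUSY and the absence of higher derivatives are all derived. The physical reason is gravitational. When (\ref{flat}) fails, the $L$ fields radiate $H$ waves, and no local correction to the Einstein equations can account for the energy of these waves.

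Several tools come from elsewhere. We use Penrose's free variables for on-shell fields \cite{Penrose}, as Anderson and Torre did for symmetries of the Einstein equations \cite{AT}. Probing a nonlinear equation with crossing waves is familiar from inverse problems \cite{KLU}. Our supersymmetric test solutions are of the kind studied in \cite{CHT,GGP}.

Section \ref{sec:def} defines local descriptions and states the theorem for chiral multiplets. Sections \ref{sec:suff} and \ref{sec:nec} prove its two directions, and section \ref{sec:gauge} adds vector multiplets. Section \ref{sec:app} applies the criterion to factorizable models and to large volume compactifications. The test solutions are constructed in the appendix.

\section{Local effective descriptions}\label{sec:def}

We use Planck units and work where $W\neq0$. With a compensator $\Phi$, and with the couplings to the gravity multiplet understood, the Lagrangian is \cite{FVP}
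\begin{equation}\label{lag}
{\cal L}=-3\int d^2\theta d^2\bar\theta\,e^{-G/3}\Phi\bar\Phi+\Big(\int d^2\theta\,\Phi^3+h.c.\Big)\,.
\end{equation}
The scalars are $\phi^I=(L^\alpha,H^i)$, with $L$ in a ball and $H$ near zero. The function $G$ is analytic in the fields and in $\epsilon$, the metric $G_{I\bar J}$ is positive, and $G^I=G^{I\bar J}G_{\bar J}$. Weak mixing will mean only that
\begin{equation}\label{zeroth}
G_i=0\qquad\mbox{at}\quad H=0\,,\ \epsilon=0\,.
\end{equation}
This includes (\ref{fact}) expanded about a critical point of $G_H$, as well as sequestered models and arbitrary perturbations of the models of \cite{AHS1}. We call the theory \emph{flat to order $n$} if (\ref{flat}) has a solution. The functions $h$ and $Y$ can be taken polynomial in $\epsilon$.

After the auxiliary fields are eliminated, the fields are $\Psi=(\varphi,\eta)$. The \emph{kept} fields $\varphi$ are the graviton, the gravitino and the $L$ multiplets. The \emph{hidden} fields are $\eta=(H^i,\chi^i)$. A solution is a formal power series in $\epsilon$ with smooth coefficients, valued in a Grassmann algebra as usual. It is defined on the domain of dependence of a small piece of a spacelike surface $\Sigma$.

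An expression is \emph{local} if each order in $\epsilon$ is a generally covariant polynomial in the fermions, the curvature and finitely many derivatives of the fields, with coefficients that are smooth functions of the scalars. The number of derivatives may grow without bound with the order.

Since the hidden fields are light, they have initial data of their own, and an effective theory must say which solutions it describes. A \emph{local description} therefore has two parts. The first is a rule for the hidden Cauchy data,
\begin{equation}\label{rule}
C_\Sigma[\Psi]\equiv(H^i,\partial_\perp H^i,\chi^i)\big|_\Sigma-\rho_\Sigma[\Psi]=0\,,\qquad \rho_\Sigma={\cal O}(\epsilon)\,.
\end{equation}
Here $\rho_\Sigma$ is local, and may also be polynomial in the unit normal, the extrinsic curvature and its derivatives. A solution of the full theory that obeys (\ref{rule}) on some $\Sigma$ is called \emph{prepared}. Nothing is imposed on $\eta$ away from that surface. Freezing $H$ initially is the choice $\rho_\Sigma=0$.

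The second part is a set of local variables $\tilde\varphi=\varphi+{\cal O}(\epsilon)$, which may involve $\eta$, and local equations $E^{eff}[\tilde\varphi]=0$. At $\epsilon=0$ these must be the equations of the SUGRA defined by $G|_{H=0}$. For $\epsilon\neq0$ they need not be supersymmetric or come from an action. The description has \emph{error} ${\cal O}(\epsilon^N)$ if $E^{eff}[\tilde\varphi]={\cal O}(\epsilon^N)$ on every prepared solution.

\medskip\noindent{\bf Theorem 1.} {\it For every $n\geq1$ the following are equivalent.
\begin{itemize}
\item[(a)] The theory is flat to order $n$.
\item[(b)] There is a local description with error ${\cal O}(\epsilon^{2n})$ whose equations are those of a two-derivative SUGRA.
\item[(c)] There is a local description with error ${\cal O}(\epsilon^{2n-1})$.
\end{itemize}}

\noindent In particular, if $n_*$ is the largest order of flatness, the best error among all local descriptions is exactly of order $\epsilon^{2n_*}$, and a two-derivative SUGRA attains it. Clearly (b) implies (c). For the other implications we use two standard properties of the field equations.

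\medskip\noindent{\bf (S1) Local solvability} \cite{Cauchy}. Linear wave, Dirac and Proca equations have unique solutions for given Cauchy data, with finite propagation speed. The linearized equations of the kept fields can be solved for any source that obeys the Noether identities. Indeed, their constraints are underdetermined elliptic, hence solvable on a small ball, and their evolution is hyperbolic after gauge fixing. Consequently a solution modulo $\epsilon^N$ extends to all orders, with freely chosen hidden Cauchy data at each new order. The same holds for expansions in nilpotent parameters.

\medskip\noindent{\bf (S2) Free variables} \cite{Penrose,AT,Kruglikov}. On bosonic solutions of a two-derivative theory of the kept fields, the curvature and all covariant derivatives are polynomials, with $L$-dependent coefficients, in certain \emph{free variables}. These are the traceless symmetrized derivatives of $L$ of order at least one, the Weyl spinor and its totally symmetrized spinor derivatives, and their conjugates. With gauge fields one adds the field strength spinor and its symmetrized derivatives. Any finite set of free variables can be prescribed at a point, together with $L$. This rests on two facts: the principal part of the equations is that of free massless fields, and the only compatibility conditions are the Noether identities.

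\section{Two-derivative SUGRA descriptions}\label{sec:suff}

Suppose that (\ref{flat}) holds. Let ${\cal N}$ be the locus $H=h(L)$, and define \emph{adapted variables} by
\begin{equation}\label{adapted}
L^\alpha=L'^\alpha+Y^\alpha_i(L')H'^i\,,\qquad H^i=h^i(L')+H'^i\,.
\end{equation}
This is an invertible holomorphic change of chiral superfields. The locus ${\cal N}$ is $H'=0$, and the left side of (\ref{flat}) is $\partial G/\partial H'^i$ there. Hence
\begin{equation}\label{Gexp}
G=G_{eff}(L',\bar L')+{\cal O}(\epsilon^n|H'|)+{\cal O}(|H'|^2)\,,\qquad G_{eff}=G|_{\cal N}\,.
\end{equation}
As an identity in $L'$ and $\bar L'$, this also holds for superfields. Every term of (\ref{lag}) linear in a component of $H'$ is therefore ${\cal O}(\epsilon^n)$. This property survives the elimination of the auxiliary fields. It also survives the fixing of the compensator, which involves only $G$ and $G_I\chi^I$. Thus
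\begin{equation}\label{Lexp}
{\cal L}={\cal L}_{eff}[\varphi']+{\cal O}(\epsilon^n\eta')+{\cal O}(\eta'^2)\,,
\end{equation}
where ${\cal L}_{eff}$ is the two-derivative SUGRA defined by $G_{eff}$.

Choose the rule $H'=\partial_\perp H'=\chi'^i=0$ on $\Sigma$, which can be written in the form (\ref{rule}). At each order below $\epsilon^n$ the hidden fields obey homogeneous equations with zero data, so $\eta'={\cal O}(\epsilon^n)$. By (\ref{Lexp}), $\varphi'$ then obeys the equations of ${\cal L}_{eff}$ up to ${\cal O}(\epsilon^{2n})$. This proves that (a) implies (b).

\section{Gravitational sector and the converse}\label{sec:nec}

\subsection{Two properties of the unmixed theory}

Set $\epsilon=0$ and take a bosonic solution with $\eta=0$. Small hidden fields obey linear wave and Dirac equations on this background. They first enter the Einstein equations at quadratic order, through their stress tensor. We write $\Theta_{\mu\nu}(u_1,u_2)$ for the corresponding bilinear form, with Grassmann parameters removed in the case of fermions.

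\medskip\noindent{\bf Lemma 1.} {\it Let $z$ be a real linear differential operator that takes a compactly supported field $\Lambda$ on space-time to Cauchy data on $\Sigma$, either for the hidden bosons or for the hidden fermions. Let $u_\Lambda$ be the linear solution with data $z[\Lambda]$. Suppose that $\Theta_{\mu\nu}(u_{\Lambda_1},u_{\Lambda_2})$ vanishes outside the supports of $\Lambda_1$ and $\Lambda_2$ whenever these supports are disjoint. Then $z=0$.}

\medskip\noindent{\it Proof.} The hypothesis extends to complex $\Lambda$ by bilinearity. Suppose $z\neq0$. Put $U=(u,\nabla u)$ for scalars and $U=u$ for fermions. Let $M$ be the order of the differential operator $\Lambda\mapsto U|_\Sigma$. Its principal symbol is nonzero at some point $y\in\Sigma$, for some real covector $\kappa$ with nonzero tangential part and some value $\Lambda_0$.

In fixed coordinates take $\Lambda=f\Lambda_0e^{i\omega\kappa\cdot x}$, where $f$ has small support and $f(y)=1$. For large $\omega$, geometric optics \cite{Lax} gives
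\begin{equation}\label{wkb}
U=\omega^M\Big(a_+e^{i\omega S_+}+a_-e^{i\omega S_-}+{\cal O}(\omega^{-1})\Big)\,.
\end{equation}
Here $S_\pm$ are the two null phases equal to $\kappa\cdot x$ on $\Sigma$, and the amplitudes obey linear transport equations along the rays. At least one amplitude, say $a_+$, is nonzero at $y$. Choose a nearby point $x\neq y$ on its ray, and put $p=dS_+(x)$. If the support of $f$ is small enough, only this wave reaches $x$.

The leading coefficient of $\Theta_{\mu\nu}(\bar u_\Lambda,u_\Lambda)$ at $x$ is the stress tensor of a null beam. It occurs at order $\omega^{2M}$ for scalars and $\omega^{2M+1}$ for fermions, and is a nonzero multiple of
\begin{equation}\label{beam}
\|a_+\|^2\,p_\mu p_\nu\,.
\end{equation}
The norm is positive because the kinetic terms are.

Now take a second null geodesic through $x$, with a slightly different direction. It meets $\Sigma$ at a point $y'\neq y$. Construct $\Lambda'$ at $y'$ with the same $\Lambda_0$, and with a covector $\kappa'$ close to $\kappa$ that launches this ray. Its amplitude and wave vector at $x$ tend to those of the first wave as $y'\to y$, and they do not depend on the size of the support. The leading coefficient of $\Theta_{\mu\nu}(\bar u_\Lambda,u_{\Lambda'})(x)$ is therefore nonzero for $y'$ close to $y$. Fix such a $y'$ and shrink the two supports until they are disjoint and exclude $x$. Since $\bar u_\Lambda=u_{\bar\Lambda}$, this contradicts the hypothesis. $\square$

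\medskip
The \emph{weight} of a monomial in the free variables is its number of derivatives, with the Weyl tensor counting as two. Its \emph{length} is the number of free variables it contains. When the covariant derivative of a monomial of weight $w$ is rewritten in free variables, one obtains the result for free massless fields in flat space, with the coefficient held constant, plus corrections. Each correction either has weight below $w+1$, or has weight $w+1$ and greater length. The first kind comes from the potential. The second comes from commutators, from the nonlinear two-derivative terms in the equations, and from differentiating the coefficient.

\medskip\noindent{\bf Lemma 2.} {\it Let $X$ be a set of Lorentz invariant polynomials in the free variables, with coefficients smooth in $L$. Suppose that on all bosonic solutions
\begin{equation}\label{jac}
\square X+a^\mu\nabla_\mu X+bX=S\,,
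\end{equation}
where the matrix $a^\mu$ has weight at most one, and $b$ and $S$ have weight at most two. Then $X$ depends only on $L$ and $\bar L$.}

\medskip\noindent{\it Proof.} Suppose that the highest weight in $X$ is $w\geq1$. Among the terms of that weight, let $X^\circ$ collect those of the smallest length $\ell\geq1$. The part of (\ref{jac}) with weight $w+2$ and length $\ell$ says that $\square X^\circ=0$ on free massless fields in flat space, for each fixed value of the coefficients.

If $\ell\geq2$, insert a sum of $\ell$ plane waves with future null momenta $p_1,\dots,p_\ell$, and keep the term linear in each wave. The operator $\square$ multiplies this term by $-(p_1+\cdots+p_\ell)^2$, which is nonzero unless all momenta are parallel. By continuity, the multilinear form associated with $X^\circ$ vanishes on all such plane waves. Their values span the space of free variables, so $X^\circ=0$.

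If $\ell=1$, then $X^\circ$ is an invariant linear function of the free variables. Each of these belongs to a nontrivial irreducible Lorentz representation, so again $X^\circ=0$. Both cases contradict the choice of $X^\circ$. $\square$

\subsection{Locality implies F-flatness}

Assume (c). Let $\delta_\Lambda$ denote an infinitesimal diffeomorphism or local SUSY transformation of the fields, with $\Sigma$ held fixed. We prove the following statement by induction for $q\leq n$.

\begin{itemize}
\item[$(I_q)$] The theory is flat to order $q$, and $h,Y$ can be chosen with the following property. For every bosonic solution $\varphi'$ of the theory $G_{eff}$, its lift $\Psi_*=(\varphi',\eta'=0)$ satisfies $C_\Sigma={\cal O}(\epsilon^q)$ and $\delta_\Lambda C_\Sigma={\cal O}(\epsilon^q)$, for all $\Sigma$ and $\Lambda$.
\end{itemize}

By (\ref{zeroth}), $(I_1)$ holds with $h=Y=0$. Suppose that $(I_q)$ holds and $q<n$. Equation (\ref{Lexp}) and (S1) then give, for each $\varphi'$ and $\Sigma$, a bosonic prepared solution
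\begin{equation}\label{prep}
\Psi_\Sigma=\big(\varphi'+{\cal O}(\epsilon^{2q})\,,\ H'=\epsilon^qX_\Sigma+{\cal O}(\epsilon^{q+1})\big)\,.
\end{equation}
On this solution $\delta_\Lambda C_\Sigma=\epsilon^q z[\Lambda]$, where $z$ is a series of linear differential operators. Diffeomorphisms contribute only to the bosonic data and SUSY transformations only to the fermionic data.

\medskip\noindent{\it Step 1: the rule respects both symmetries to one more order.} We show that $z$ vanishes at $\epsilon=0$, treating the two kinds of parameter separately.

Let $u_\Lambda$ solve the full linearized equations about $\Psi_\Sigma$, with the variation of $C_\Sigma$ along $u_\Lambda$ equal to $-z[\Lambda]$. By (\ref{Lexp}), kept and hidden perturbations decouple modulo $\epsilon^q$ in adapted variables. We may therefore take the kept part of $u_\Lambda$ to be ${\cal O}(\epsilon^q)$. Solving for the hidden part order by order, and using the locality of $\rho_\Sigma$ and finite propagation speed, we find
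\begin{equation}\label{supp}
u_\Lambda={\cal O}(\epsilon^q)\quad\mbox{near every point of $\Sigma$ outside the support of $\Lambda$}\,.
\end{equation}

Take $\Lambda_1,\Lambda_2$ with disjoint supports, and Grassmann constants $s_1,s_2$ with $s_1^2=s_2^2=0$ and $s_1s_2\neq0$. The constants are even for diffeomorphisms and odd for SUSY. By (S1) there are solutions
\begin{equation}
\Psi=\Psi_\Sigma+\epsilon^q(s_1u_{\Lambda_1}+s_2u_{\Lambda_2})+\epsilon^{2q}s_1s_2\,u_{12}\,,
\end{equation}
in which the hidden data of $u_{12}$ are free. Because the supports are disjoint, the transformed configuration $\hat\Psi=(1+s_1\delta_{\Lambda_1}+s_2\delta_{\Lambda_2})\Psi$ is also a solution.

The terms of $C_\Sigma[\hat\Psi]$ proportional to $s_1$ alone or to $s_2$ alone cancel by the definition of $u_\Lambda$. The term in $s_1s_2$ is ${\cal O}(\epsilon^{2q})$. Its only contributions without an explicit factor $\epsilon^{2q}$ are local products of $\Lambda_1$ with $\epsilon^qu_{\Lambda_2}$, or of $\Lambda_2$ with $\epsilon^qu_{\Lambda_1}$, and (\ref{supp}) supplies the missing factor. We can thus choose the data of $u_{12}$ so that $\hat\Psi$ is prepared.

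Let $\Delta_{\mu\nu}$ be the difference between the effective and the full Einstein equations, regarded as a local expression in all the fields. By (c), $\Delta_{\mu\nu}[\hat\Psi]={\cal O}(\epsilon^{2n-1})$, and $2n-1\geq2q+1$. At $\epsilon=0$ the expression $\Delta_{\mu\nu}$ has no term of degree zero or one in $\eta$, and its quadratic term is the hidden stress tensor. Its first variation at $\Psi_\Sigma$ is therefore ${\cal O}(\epsilon)$, so $u_{12}$ does not contribute at order $\epsilon^{2q}$. Outside the two supports $\hat\Psi=\Psi$, and the coefficient of $\epsilon^{2q}s_1s_2$ gives
\begin{equation}
\Theta_{\mu\nu}(u_{\Lambda_1},u_{\Lambda_2})\big|_{\epsilon=0}=0\,.
\end{equation}
Lemma 1 now yields
\begin{equation}\label{cov}
\delta_\Lambda C_\Sigma[\Psi_\Sigma]={\cal O}(\epsilon^{q+1})\,.
\end{equation}

\medskip\noindent{\it Step 2: the displacement of $H$ is local.} Move $\Sigma$ through a family $\Sigma_\tau$, keeping $\varphi'$ fixed. By general covariance, the change of $C_\Sigma$ caused by moving the surface is a diffeomorphism variation. Differentiate $C_{\Sigma_\tau}[\Psi_{\Sigma_\tau}]=0$ and use (\ref{cov}). This shows that $\partial_\tau X_{\Sigma_\tau}$ has zero Cauchy data. It also solves a homogeneous equation, so it vanishes. Hence $X=X_\Sigma$ does not depend on $\Sigma$.

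We may then compute $X$ at a point from the rule (\ref{rule}) on any surface through that point. Choose the surface spanned by the geodesics orthogonal to a unit timelike vector. Modulo $\epsilon^{q+1}$, the quantity $\epsilon^qX$ is the $H$ component of $\rho_\Sigma[\Psi_*]$ minus $h(L)$. Write this expression in the free variables of the theory $G_{eff}$. Its coefficients below order $\epsilon^q$ vanish, by $(I_q)$ and (S2). Thus $X$ is a polynomial in the free variables of the $\epsilon=0$ solution. It is Lorentz invariant because it does not depend on the timelike vector.

\medskip\noindent{\it Step 3: the displacement contains no derivatives.} With $V$ the scalar potential, the scalar equations are
\begin{equation}\label{scal}
\square\phi^I+\Gamma^I_{JK}\partial_\mu\phi^J\partial^\mu\phi^K=G^{I\bar J}V_{\bar J}\,.
\end{equation}
In adapted variables, the term of order $\epsilon^q$ in the equation for $H'$ has the form (\ref{jac}). Lemma 2 gives $X=X(L,\bar L)$. Modulo $\epsilon^{q+1}$, all the solutions (\ref{prep}) therefore lie on a single locus $\hat{\cal N}$, given by
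\begin{equation}
H=\hat h(L,\bar L)\equiv h(L)+\epsilon^qX(L,\bar L)\,.
\end{equation}

\medskip\noindent{\it Step 4: the locus is holomorphic and $G^I$ is tangent to it.} Take for $\varphi'$ one of the supersymmetric solutions of the appendix, with Killing spinor $\zeta$. Put $m=e^{G/2}$, and let $\partial_+=\partial_1+i\partial_2$ in the orthonormal frame used there. These solutions obey $\partial_+L^\alpha=-mG^\alpha$. At a given point, both $L$ and $\partial_+\bar L$ can be chosen arbitrarily.

On $\Psi_\Sigma$ the $\zeta$ variation of every fermion is ${\cal O}(\epsilon^q)$. Since $\rho_\Sigma={\cal O}(\epsilon)$, its variation is ${\cal O}(\epsilon^{q+1})$. Apply (\ref{cov}) to a parameter equal to $\zeta$ near the point. It gives $\delta_\zeta\chi^i={\cal O}(\epsilon^{q+1})$, which by (\ref{chibps}) means $\partial_+H^i+mG^i={\cal O}(\epsilon^{q+1})$. Now substitute $H=\hat h$, using $\hat h={\cal O}(\epsilon)$ and $\partial_+L^\alpha=-mG^\alpha+{\cal O}(\epsilon^q)$. The result is
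\begin{equation}\label{test}
m\big(G^i-G^\alpha\partial_\alpha\hat h^i\big)+\partial_+\bar L^{\bar\alpha}\,\partial_{\bar\alpha}\hat h^i={\cal O}(\epsilon^{q+1})\,.
\end{equation}
As $\partial_+\bar L$ is arbitrary, the two terms vanish separately. Modulo $\epsilon^{q+1}$, the function $\hat h$ is holomorphic and the vector $G^I$ is tangent to $\hat{\cal N}$.

\medskip\noindent{\it Step 5: flatness.} We work modulo $\epsilon^{q+1}$. Let $e_\alpha=\partial_\alpha+\partial_\alpha\hat h^i\,\partial_i$ be the tangent vectors of $\hat{\cal N}$. Define normal vectors $\nu_i=\partial_i+\hat Y_i^\alpha\partial_\alpha$ by
\begin{equation}\label{orth}
G_{I\bar J}\,\nu_i^I\,\bar e^{\bar J}_{\bar\beta}=0\,.
\end{equation}
Equation (\ref{zeroth}) gives $\hat Y={\cal O}(\epsilon)$, and the tangency of $G^I$ gives $\nu_i^IG_I=0$. It remains to show that $\hat Y$ is holomorphic.

The normal component of (\ref{scal}) equates the second fundamental form of $\hat{\cal N}$, contracted with $\partial_\mu L^\alpha\partial^\mu L^\beta$, to a function of the scalars. The derivatives are arbitrary, so the second fundamental form vanishes. In other words, $\nabla_{e_\gamma}e_\beta$ is tangent. Differentiating (\ref{orth}) along $\bar e_{\bar\gamma}$ then leaves
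\begin{equation}
\big(\partial_{\bar\gamma}\hat Y^\alpha_i\big)\,G_{\alpha\bar J}\,\bar e^{\bar J}_{\bar\beta}=0\,.
\end{equation}
The matrix multiplying $\partial_{\bar\gamma}\hat Y$ is invertible, so $\hat Y$ is holomorphic. The pair $(\hat h,\hat Y)$ solves (\ref{flat}) to order $q+1$.

Finally, take a bosonic solution of the new effective theory. By section \ref{sec:suff}, its lift solves the full equations modulo $\epsilon^{q+1}$. In the old adapted variables its hidden part is ${\cal O}(\epsilon^q)$, so its kept part solves the old effective equations modulo $\epsilon^{q+1}$. By (S1) that part agrees to this order with some solution $\varphi'$. The lift and the corresponding $\Psi_\Sigma$ both lie on $\hat{\cal N}$, so they also agree to this order. Then $C_\Sigma[\Psi_\Sigma]=0$ and (\ref{cov}) give the rest of $(I_{q+1})$. This completes the induction and the proof of Theorem 1.

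\section{Gauge interactions}\label{sec:gauge}

As in \cite{G13}, take a compact gauge group ${\cal G}_L\times{\cal G}_H$, with generators $t_A=(t_a,t_r)$. The potentials are $v^A_\mu$, the field strengths are $F^A_{\mu\nu}$, and $D_\mu\phi=\partial_\mu\phi-v^A_\mu k_A$. The holomorphic Killing vectors $k_A$ do not depend on $\epsilon$. The function $G$ is invariant, with moment maps $G_A=ik_A^IG_I$. The gauge kinetic function $f_{AB}$ is covariant, is analytic in $\epsilon$, and has positive real part.

The hidden group acts only on the space of the $H$. It is completely broken, in the sense that the vectors $k_r(0)$ are linearly independent. The visible group acts on the space of the $L$, and may also act on $H$ by constant unitary matrices. Weak mixing now means
\begin{equation}
G_i=0\,,\quad f_{ar}=0\,,\quad\partial_if_{ab}=0\qquad\mbox{at}\quad H=0\,,\ \epsilon=0\,.
\end{equation}

The ${\cal G}_L$ multiplets are kept and the ${\cal G}_H$ multiplets are hidden. We use the unitary gauge ${\rm Re}\sum_i\bar k^i_r(0)H^i=0$, which is ${\cal G}_L$ invariant, and call the remaining real scalars $\sigma$. The rule (\ref{rule}) now prescribes $\sigma$, its normal derivative, the hidden fermions, and the Proca data, which are the tangential part of $v^r$ and its electric field. We require the rule to be ${\cal G}_L$ covariant.

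The theory is \emph{flat to order $n$} if there are holomorphic $h,Y$ and real constants $c,d$, all ${\cal O}(\epsilon)$, with the following properties modulo $\epsilon^n$. In the basis
\begin{equation}\label{basis}
t'_a=t_a+c_a^rt_r\,,\qquad t'_r=t_r+d_r^at'_a\,,
\end{equation}
the $t'_a$ span a subalgebra whose Killing vectors are tangent to ${\cal N}$. Moreover, with $\nu_i=\partial_i+Y^\alpha_i\partial_\alpha$ and with primes referring to the basis (\ref{basis}),
\begin{equation}\label{gflat}
\nu_iG=0\,,\qquad G'_r=0\,,\qquad{\rm Re}f'_{ar}=0\,,\qquad\nu_if'_{ab}=0\qquad\mbox{on }{\cal N}\,.
\end{equation}

\noindent{\bf Theorem 2.} {\it With these definitions, statements (a), (b) and (c) of Theorem 1 remain equivalent. The SUGRA in (b) is defined modulo $\epsilon^{2n}$ by truncating to ${\cal N}$ and to the generators $t'_a$.}

\subsection{Sufficiency}

Use the variables (\ref{adapted}) and the basis (\ref{basis}), and drop the primes. In Wess--Zumino gauge, the gauged function $G$ is a quadratic polynomial in the vector superfields. Its coefficients are $G$ and constant multiples of $G_A$ and ${\rm Re}(G_{I\bar J}k_A^I\bar k_B^{\bar J})$. Invariance gives $k_AG=-\bar k_AG$. The terms linear in a hidden multiplet therefore have coefficients built from
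\begin{equation}
G_i\,,\quad\bar k_aG_i\,,\quad\bar k_a\bar k_bG_i\,,\quad G_r\,,\quad\bar k_aG_r
\end{equation}
and their conjugates. These vanish on ${\cal N}$ modulo $\epsilon^n$, since the $k_a$ are tangent.

To the same order, $\partial_if_{ab}=0$ on ${\cal N}$, and the holomorphic function $f_{ar}$ is an imaginary constant there. Covariance of $f$ under $t_b$ gives
\begin{equation}
C_{ba}{}^cf_{cr}+C_{br}{}^cf_{ac}+C_{br}{}^sf_{as}=0\,,
\end{equation}
where $C_{AB}{}^C$ are the structure constants. The real part gives $C_{br}{}^c=0$, so the kept field strengths contain no term linear in a hidden vector. The imaginary part then says that $f_{ar}$ is an invariant tensor. Its contribution at linear order in the hidden multiplets is thus a total derivative.

This establishes (\ref{Lexp}). At $\eta'=0$, the variation of the hidden fields under the kept gauge symmetries is ${\cal O}(\epsilon^n)$, so the truncated action is invariant modulo $\epsilon^{2n}$. To obtain the rule, write the configurations $\eta'=0$ in the original unitary gauge, take their Cauchy data, and discard terms of order $\epsilon^n$ and higher. The result is local and ${\cal G}_L$ covariant. As in section \ref{sec:suff}, prepared solutions have $\eta'={\cal O}(\epsilon^n)$ in the adapted unitary gauge, and (b) follows.

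\subsection{Necessity}

We repeat the induction of section \ref{sec:nec}, with $\varphi'$ solving the truncated equations modulo $\epsilon^{2q}$. The two lemmas need to be extended. For this purpose, describe the hidden bosons by
\begin{equation}
U=\big(\sigma\,,\ P^i_\mu=D_\mu H^i\,,\ F^r_{\mu\nu}\big)\,.
\end{equation}
In unitary gauge, $v^r$ and the ${\cal G}_L$ covariant derivative of $\sigma$ are linear functions of $P$. The field equations and Bianchi identities give the ${\cal G}_L$ covariant curls and divergences of $D\phi^I$ and $F^A$ as polynomials of degree at most two in these same quantities. The coefficients depend only on the scalars.

\medskip\noindent{\it Steps 1 and 2.} The linearized $U$ obeys this first-order system, and hence also a system of wave equations. It therefore has an expansion (\ref{wkb}). The first-order equations force the leading amplitude to have $\sigma=0$, $P=p\,a$ and $F^r=p\wedge e^r$ with $p\cdot e^r=0$. Its stress tensor is again of the form (\ref{beam}), with a positive norm on $a$ and on the transverse polarizations. The hidden gauginos simply join the other hidden fermions. Lemma 1 thus holds, and Steps 1 and 2 apply as before.

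In the original unitary gauge we obtain $U=U_*+\epsilon^qX+{\cal O}(\epsilon^{q+1})$. Here $U_*$ is the expression in the kept fields supplied by the locus of order $q$, truncated after $\epsilon^{q-1}$. The rule and the Gauss law show that $X=(X_\sigma,X_P,X_F)$ is a covariant polynomial in the free variables.

\medskip\noindent{\it Step 3.} Give $F^a$ weight one. The three components of $U_*$ then have weights $0$, $1$ and $1$. The curls and divergences of $X_P$ and $X_F$ are sums of three kinds of term: $X_P$ or $X_F$ times weight at most one, $X_\sigma$ times weight at most two, and sources of weight at most two. The derivative of $X_\sigma$ is a constant matrix times $X_P$, plus a source of weight at most one.

Let $w$ be the largest of the weight of $X_P$, the weight of $X_F$, and one plus the weight of $X_\sigma$. Suppose $w\geq2$, and let $X^\circ$ collect the terms that attain $w$ and have the smallest length $\ell$. On free fields, $X_P^\circ$ and $X_F^\circ$ have zero curl and divergence, and $\partial X^\circ_\sigma$ is linear in $X_P^\circ$. Hence $\square X^\circ=0$. The plane wave argument of Lemma 2 excludes $\ell\geq2$. The case $\ell=1$ is excluded because no free variable is a scalar, and those that are vectors or two-forms have weight one. So $w\leq1$.

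From now on we work modulo $\epsilon^{q+1}$. We have shown that $\sigma$ is a function of the kept scalars and that $F^r$ is linear in $F^a$ and its dual. Also $v^r=b^r_\alpha DL^\alpha+c.c.$, where $b$ is a ${\cal G}_L$ invariant one-form on the ball, with values in the hidden algebra. The field strength of this $v^r$ is the curvature of $b$, evaluated on $DL$ and $D\bar L$, minus $b^r(k_a)F^a$. The first term has weight two, so it must vanish, and $b$ is flat.

A hidden gauge transformation $g(L,\bar L)=1+{\cal O}(\epsilon)$ therefore removes $b$. We fix its integration constant so that it restores the previous locus modulo $\epsilon^q$. After this transformation,
\begin{equation}
H=\hat h(L,\bar L)\,,\qquad v^r=c^r_a(L,\bar L)\,v^a\,,\qquad F^r=c_a^rF^a\,.
\end{equation}
Computing $F^r$ from $v^r$ and comparing shows that $c$ is constant and is a homomorphism of Lie algebras. So the $t'_a$ span a subalgebra. Since $D_\mu H$ contains $v^a$ only through $D_\mu L$ and $D_\mu\bar L$, their Killing vectors are tangent to the new locus $\hat{\cal N}$.

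\medskip\noindent{\it Steps 4 and 5.} Equation (\ref{test}) holds with gauge covariant derivatives, so $\hat h$ is holomorphic and $G^I$ is tangent. The normal scalar equation acquires a term proportional to $(\nu_if'_{ab})F^{a-}\cdot F^{b-}$, where $F^-$ is the anti-self-dual part. The variables $DL$ and $F^a$ are independent, so both $\nu_if'_{ab}$ and the second fundamental form vanish. As before, $\hat Y$ is holomorphic and $\nu_iG=0$.

The remaining two conditions come from the vector equations. In the basis $(t'_a,t_r)$ these read
\begin{equation}
{\rm Re}f_{Ab}\,D^\mu F^b_{\mu\nu}+\big(\partial_\alpha f_{Ab}\,D^\mu L^\alpha F^{b-}_{\mu\nu}+c.c.\big)=J_{A\nu}\,,
\end{equation}
where $\partial_\alpha$ acts along $\hat{\cal N}$ and $J_{A\nu}\propto{\rm Re}(G_{I\bar J}k_A^ID_\nu\bar\phi^{\bar J})$. Define real functions $d^a_r$ by
\begin{equation}\label{ddef}
{\rm Re}f_{rb}+d_r^a\,{\rm Re}f_{ab}=0\,.
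\end{equation}
Adding $d^a_r$ times equation $a$ to equation $r$ eliminates $D^\mu F_{\mu\nu}$. The remaining terms are independent, so
\begin{equation}
\partial_\alpha f_{rb}+d^a_r\,\partial_\alpha f_{ab}=0\,,\qquad J_r+d_r^aJ_a=0\,.
\end{equation}
The first relation and the derivative of (\ref{ddef}) give $\partial_\alpha d=0$. Being real, $d$ is constant, and (\ref{ddef}) is the condition ${\rm Re}f'_{ar}=0$. The second relation says that $k'_r$ is normal to $\hat{\cal N}$. Since $G^I$ is tangent, $G'_r=0$. All of (\ref{gflat}) now holds to order $q+1$, and the induction closes as in section \ref{sec:nec}. This proves Theorem 2.

\section{Factorizable models and large volume compactifications}\label{sec:app}

For the models (\ref{fact}), put $J_i=\partial_iG_{mix}|_{H=0}$. The term of order $\epsilon$ in (\ref{flat}) is
\begin{equation}\label{first}
J_i+G_{H,ij}h^j+G_{H,i\bar j}\bar h^{\bar j}+Y^\alpha_iG_{L,\alpha}=0\,,
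\end{equation}
where $h$ and $Y$ now denote the first coefficients, and the derivatives of $G_H$ are taken at $H=0$. If (\ref{first}) has a holomorphic solution, the error ${\cal O}(\epsilon^2)$ of \cite{G13} improves to ${\cal O}(\epsilon^4)$. If it has none, no local description reaches ${\cal O}(\epsilon^3)$. The condition is restrictive. For canonical kinetic terms of the $L$ fields, for example, it requires $\partial_\alpha\partial_{\bar\beta}\partial_{\bar\gamma}J_i=0$. Each higher order gives the same linear equation with a new $J_i$.

Both possibilities occur in type IIB flux compactifications. Let $H$ stand for the dilaton and complex structure moduli, at a critical point of $G_H$ with nondegenerate real Hessian. The kept fields are the K\"ahler moduli $T^\alpha$, in a ball about a real point. Their K\"ahler potential is $K_0=-2\ln{\cal V}$, with ${\cal V}$ homogeneous of degree $3/2$ in $T+\bar T$. We omit non-perturbative terms and make all cycles large together, by the rescaling $T\to T/\epsilon^2$. The physical volume is then of order $\epsilon^{-3}$. The resulting constant in $G$ is absorbed by measuring lengths in units of the inverse gravitino mass. This gives
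\begin{equation}\label{iib}
G=G_H+K_0+\epsilon^2c^\alpha(H,\bar H)K_{0,\alpha}-\epsilon^3\frac{\xi(H,\bar H)}{\cal V}+{\cal O}(\epsilon^4)\,.
\end{equation}
The $\epsilon^2$ term is the Kaluza--Klein loop correction, in the form conjectured in \cite{BHP}. The $\epsilon^3$ term is the $\alpha'^3$ correction \cite{BBHL}. We take the Euler number to be nonzero, so that $\xi$ has a nonzero dilaton derivative.

The loop term is the largest mixing, as noted in \cite{AHS1}, and the estimate of \cite{G13} gives an error $\epsilon^4$. However, the choice
\begin{equation}\label{shift}
h=0\,,\qquad Y_i^\alpha=-\epsilon^2\partial_ic^\alpha|_{H=0}
\end{equation}
solves (\ref{flat}) with $n=3$. This works because the loop term is a first-order shift of $T$, the same property that underlies the extended no-scale cancellation in the potential \cite{vGH,CCQ}.

The value $n=4$ cannot be reached. To see this, restrict (\ref{first}) to a complex line $T^\alpha=T\,T_0^\alpha$ with $T_0^\alpha$ real, and put $t=T+\bar T$. On this line $K_{0,\alpha}\propto1/t$, so the equation becomes
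\begin{equation}\label{line}
tJ_i+t\big(G_{H,ij}h^j+G_{H,i\bar j}\bar h^{\bar j}\big)+y_i(T)=0
\end{equation}
with $y_i$ holomorphic.

Consider first $J=0$. Applying $\partial_T\partial_{\bar T}^2$ gives $h''=0$, and then $\partial^2_{\bar T}$ gives $h'=0$. Applying $\partial_{\bar T}$ shows that $h$ is in the kernel of the Hessian, so $h=0$. The lines cover the real points, hence $h$ vanishes everywhere. An antiholomorphic derivative of $Y^\alpha_iK_{0,\alpha}=0$ then gives $Y=0$. Solutions of (\ref{first}) are therefore unique, and (\ref{shift}) is forced through order $\epsilon^2$.

At order $\epsilon^3$ we need (\ref{line}) with $J_i\propto\partial_i\xi\;t^{-3/2}$. The operator $\partial_T^2\partial^2_{\bar T}$ annihilates every term except $tJ_i$, so there is no solution. Thus $n_*=3$ for any number of K\"ahler moduli. In terms of the physical volume, the two-derivative description has relative error ${\cal V}^{-2}$ instead of ${\cal V}^{-4/3}$, and no local description has an error of higher order.

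\section{Discussion}

For weakly mixed light multiplets, an accurate local effective description exists exactly when a two-derivative supersymmetric one does. Both are decided by the flatness conditions (\ref{flat}) and (\ref{gflat}). These conditions concern only $G$, $f_{AB}$ and the gauging, so they can be tested without solving any space-time equation. They allow the hidden fields to follow the kept ones holomorphically and to carry visible charges.

This also answers the question in \cite{G13} about higher-order operators. The first correction that cannot be removed by improving $h$ and $Y$ is nonlocal, and no finite set of higher-derivative operators reproduces it. There is no conflict with the heavy field expansion of \cite{BGS}, in which each additional derivative comes with an additional small factor. Here the masses stay fixed as $\epsilon\to0$.

The theorems are classical. They hold order by order in $\epsilon$ on a fixed space-time region, which is why no stability assumption was needed. They do not estimate how long a description stays accurate, and for that the stability of the hidden sector matters. The converse concerns descriptions of all solutions of the kept theory, so a restricted family, such as the vacua, may be reproduced more accurately. Finally, we have not treated the removal of unbroken gauge multiplets, whose Cauchy data are constrained by a Gauss law.

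\appendix

\section{Supersymmetric test solutions}

We construct the solutions used in Step 4 for any analytic SUGRA of the kept fields, with or without vectors. Put $m=e^{G/2}$ and ${\cal Q}_\mu={\rm Im}(G_ID_\mu\phi^I)$. On a bosonic background the fermion variations are \cite{FVP}
\begin{eqnarray}
\delta\psi_{\mu L}=\Big(\nabla_\mu+\frac i2{\cal Q}_\mu\Big)\zeta_L+\frac m2\gamma_\mu\zeta_R\,,\\
\sqrt2\,\delta\chi^I_L=\gamma^\mu D_\mu\phi^I\,\zeta_R-mG^I\zeta_L\,,\\
\delta\lambda^a_L=\Big(\frac14\gamma^{\mu\nu}F^a_{\mu\nu}+\frac i2{\sf D}^a\Big)\zeta_L\,,
\end{eqnarray}
where the auxiliary field ${\sf D}^a$ is a function of the scalars. Let all fields depend only on two coordinates $x,y$. Take $v^a=v^a_y\,dy$ and the frame
\begin{equation}
e^0=e^xdx^0\,,\qquad e^3=e^xdx^3\,,\qquad e^1=dx/m\,,\qquad e^2=\beta\,dy\,.
\end{equation}
With numerical indices on derivatives referring to this frame, the spin connection is
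\begin{equation}
\fl\omega^{01}=me^0\,,\qquad\omega^{31}=me^3\,,\qquad\omega^{12}=-(\partial_2\ln m)\,e^1-(\partial_1\ln\beta)\,e^2\,.
\end{equation}
Let $\zeta$ be $e^{x/2}$ times a constant Majorana spinor with $\gamma_{12}\zeta_L=-i\zeta_L$. Its phase can be chosen so that $\zeta_R=-\gamma_1\zeta_L$. Then $\gamma_1\zeta_R=-\zeta_L$ and $\gamma_2\zeta_R=-i\zeta_L$, which gives
\begin{equation}\label{chibps}
\sqrt2\,\delta\chi^I_L=-\big[(D_1+iD_2)\phi^I+mG^I\big]\zeta_L\,.
\end{equation}
The gaugino variation vanishes when $F^a_{12}={\sf D}^a$. The gravitino variation vanishes identically in directions $0$ and $3$. In directions $1$ and $2$ it vanishes when, respectively,
\begin{equation}
\partial_2\ln m+{\cal Q}_1=0\,,\qquad\partial_1\ln\beta+{\cal Q}_2=m\,.
\end{equation}
The first of these follows from $\delta\chi^\alpha=0$, on contracting with $G_\alpha$ and taking the imaginary part. The remaining conditions are
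\begin{equation}
\fl\partial_xL^\alpha=-G^\alpha-\frac{i}{m\beta}D_yL^\alpha\,,\qquad
\partial_x\beta=\beta-\frac1m{\rm Im}(G_\alpha D_yL^\alpha)\,,\qquad
\partial_xv^a_y=\frac{\beta}{m}{\sf D}^a\,.
\end{equation}
This system is in Cauchy--Kovalevskaya form. It has a local solution, analytic in $\epsilon$, for any analytic data at $x=0$ with $\beta>0$. Thus $L$ and $D_2L$ are arbitrary at a point, and so is $(D_1+iD_2)\bar L^{\bar\alpha}=-mG^{\bar\alpha}+2iD_2\bar L^{\bar\alpha}$.

These configurations solve the field equations. Let $E_\alpha$, $E_a^\mu$ and $E^{\mu\nu}$ be the scalar, vector and Einstein equations. For a bosonic configuration with a Killing spinor, invariance of the action implies \cite{KO}
\begin{equation}
E_\alpha\zeta_L=0\,,\qquad E_a^\mu\gamma_\mu\zeta=0\,,\qquad E^{\mu\nu}\gamma_\nu\zeta=0\,.
\end{equation}
Hence $E_\alpha=0$, $E_a^\mu\propto l^\mu$ and $E^{\mu\nu}\propto l^\mu l^\nu$, where $l^\mu$ is the null vector defined by $\zeta$. This vector lies in the $(x^0,x^3)$ plane. Boosts in that plane preserve the bosonic fields but rescale $l^\mu$, so $E_a^\mu$ and $E^{\mu\nu}$ vanish as well.

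\end{document}
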